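\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\begin{document}

\title[The blocks of supergroups]{The blocks of the orthosymplectic,
queer and\\ exceptional supergroups in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G05; Secondary 17B10}

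\begin{abstract}
We determine the blocks of the orthosymplectic, queer and exceptional
supergroups in characteristic $p>2$ (with $p>3$ for $G(3)$ and $F(4)$).
They are the orbits of an affine Weyl group, enlarged by translations
along isotropic roots. For the orthosymplectic and queer families we
show how to read them from an abacus.
\end{abstract}

\maketitle

\section{Introduction}

The blocks of a reductive group in characteristic $p$ are governed by
its affine Weyl group. The linkage principle places each block inside an
orbit for the dot action, and Donkin \cite{don} showed that a block is
exactly an orbit once $p$ has been replaced by a suitable power of $p$.
It is natural to ask for such a theorem for algebraic supergroups. Here
the odd roots provide links with no classical counterpart, and even the
set of highest weights can depend on $p$ in a complicated way
\cite{sw,csw}.

The blocks of $GL(m|n)$ were found by Marko and Zubkov \cite{mzgl}. Less
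is known for the other families. The same authors proved a linkage
principle for the orthosymplectic supergroups \cite{mzosp}, and Brundan
and Kleshchev obtained one for $Q(n)$ from central characters \cite{bk}.
These results give necessary conditions for two simple modules to share
a block. Recently Shibata \cite{shi} described the typical blocks for
supergroups of type I, such as $GL(m|n)$ and $SOSp(2|2n)$. To our
knowledge the blocks have not been classified for the general
orthosymplectic supergroup, for $Q(n)$, or for the exceptional
supergroups. In this paper we will classify them in all of these cases.

A similar picture appears in the work of Cox, De Visscher and Martin \cite{cdm} on the
Brauer algebra with parameter $\delta$. They shift transposed partitions
by the vector
$$\rho(\delta)=\left(-\tfrac{\delta}{2},-\tfrac{\delta}{2}-1,
-\tfrac{\delta}{2}-2,\ldots\right)$$
and identify the blocks in characteristic zero with the orbits of a Weyl
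group of type $D$. In characteristic $p$ they show that each block lies
in an orbit of the affine Weyl group, and they describe these orbits by
pairing opposite runners of an abacus. When $\delta=m-2n$ the Brauer
algebra acts on tensor powers of the natural module for $SOSp(m|2n)$,
and $\rho(\delta)$ is precisely the symplectic part of the Weyl vector
of this supergroup. We will see that the same geometry, with beads of a
second colour added to the abacus, controls the supergroup itself.

It is pointed out in \cite{cdm} why an orbit may fail to be a block: a
chain of reflections joining two weights may be forced to leave the set
of weights of the algebra. For the Brauer algebra this really happens.
We will show that for a supergroup it can always be avoided. Every block
contains weights arbitrarily far from the walls of the dominant chamber.
In that region each short reflection is realised by a composition factor
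of a highest weight module, and any chain of short reflections can be
translated into it. Thus we obtain an exact block result (Theorem
\ref{main}), without needing to know the set of highest weights. The
proof is uniform, and also recovers the case of $GL(m|n)$. It does not
cover characteristic $2$, or the periplectic supergroups.

Two of our tools are adapted from the theory of reductive groups. The
necessary condition uses Doty's method \cite{doty} of passing through a
sequence of Borel subgroups, which was brought to supergroups in
\cite{mzosp}. Working far from the walls is a familiar device in the
study of blocks; see \cite{hj,dev}.

Section \ref{groups} collects the basic facts about our supergroups. In
Section \ref{orbits} we define the orbits, and show that they are
connected by short steps. Section \ref{rankone} contains the
calculations in rank one. These are used in Section \ref{linkage} to
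prove a linkage principle, and in Section \ref{blocks} to determine the
blocks. Finally, Section \ref{abacus} translates the result into abacus
notation for $SOSp(m|2n)$ and $Q(n)$.

\section{The supergroups}\label{groups}

We first recall some standard material, for which we refer to
\cite{bk,sw,csw,mas}, and to \cite{jan} for reductive groups. Let $k$ be
an algebraically closed field of characteristic $p>2$, and let $G$ be
one of
$$GL(m|n),\quad SOSp(m|2n),\quad Q(n),\quad D(2,1;a),\quad G(3),\quad
F(4),$$
where $m,n\geq1$ and $a\in k\setminus\{0,-1\}$. Here $SOSp$ is the
identity component of the orthosymplectic supergroup. The last three
symbols denote the simply connected supergroups of these types, and for
the last two we assume that $p>3$.

The even subgroup $G_0$ is connected and reductive. Fix a maximal torus
$T$, with character group $X$, root system $\Phi$ and Weyl group $W$.
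Fix also a set of positive roots $\Phi^+$, with half-sum $\rho_0$. We
write $L_0(\nu)$, $\Delta_0(\nu)$ and $\nabla_0(\nu)$ for the simple,
Weyl and induced $G_0$-modules.

All modules are finite dimensional. We allow odd homomorphisms, and do
not distinguish a module from its parity shift. The \emph{blocks} are
the classes of simple modules under the equivalence relation generated
by the existence of a non-split extension. A $G$-module is the same as a
$G_0$-module with a compatible action of the Lie superalgebra
$\g=\g_0\oplus\g_1$. Hence restriction to $G_0$ has the exact left
adjoint
$$I(M)=U(\g)\otimes_{U(\g_0)}M,$$
and $I(M)$ is filtered with associated graded module
$\Lambda(\g_1)\otimes M$.

A \emph{root} is a non-zero weight of $T$ on $\g$. The roots on any one
line through the origin form a set of one of the following types:
\begin{enumerate}
\item[(a)] two even roots $\pm\beta$;
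\item[(b)] two even roots $\pm\beta$ and two odd roots $\pm\beta/2$;
\item[(c)] two odd roots $\pm\beta$;
\item[(d)] two roots $\pm\beta$, each of which is both even and odd.
\end{enumerate}
For $Q(n)$ every line has type (d), and this type occurs nowhere else.
The even and odd parts of a root space have dimension at most one.

We call the roots of types (c) and (d) \emph{isotropic}. For such a root
$\gamma$, let $h_\gamma\in\operatorname{Lie}(T)$ be the bracket of odd
root vectors for $\gamma$ and $-\gamma$. Up to a non-zero scalar,
$\lambda(h_\gamma)$ is $\lambda_i+\lambda_j$ when $G=Q(n)$ and
$\gamma=\epsilon_i-\epsilon_j$, and is otherwise the value in $k$ of the
invariant form $(\lambda,\gamma)$. In all cases $\gamma(h_\gamma)=0$.
Inspection of the root systems shows that for every isotropic $\gamma$
and every irreducible component $\Psi$ of $\Phi$,
\begin{equation}\label{meets}
\pair{\gamma}{\alpha}\in\{\pm1,\pm2\}\quad\text{for some }\alpha\in\Psi.
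\end{equation}

The hyperplanes orthogonal to the roots divide $\Hom(X,\RR)$ into
chambers. Each chamber determines a \emph{positive system} $P$, and we
order $X$ by setting $\lambda\geq\mu$ if $\lambda-\mu\in\NN P$. We say
that a root \emph{lies on a wall} of $P$ if its hyperplane is a wall of
the chamber. Let $\rho_P$ be half the sum of the even roots in $P$ minus
half the sum of the odd roots in $P$. If $\beta\in P$ lies on a wall
then
\begin{equation}\label{rhowall}
\begin{aligned}
\pair{\rho_P}{\beta}&=1,\ \tfrac12,\ 0
&&\text{for even $\beta$ of type (a), (b), (d) respectively},\\
\rho_P(h_\beta)&=0&&\text{for isotropic }\beta.
\end{aligned}
\end{equation}
Crossing this wall subtracts from $\rho_P$ the even root of $P$ on that
line, and adds the odd root (where these exist). Thus the set
$$\XX=X+\rho_P$$
is independent of $P$, and stable under $W$.

We call $P$ \emph{standard} if its even roots are those in $\Phi^+$. Any
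two standard systems are joined by crossing walls of type (c). Every
simple root of $\Phi^+$ lies on a wall of some standard system, and so
does some $W$-conjugate of each isotropic root.

The centraliser $H$ of $T$ in $G$ has a unique simple module $u(\lambda)$
of weight $\lambda$. Its dimension $d(\lambda)$ is $1$ unless $G=Q(n)$,
when it depends only on the number of coordinates of $\lambda$ divisible
by $p$. A \emph{highest weight module} for $P$ is one generated by a copy
of $u(\lambda)$ on which the unipotent radical of the Borel subgroup
$B_P$ acts trivially. It has a simple head $L^P(\lambda)$, depending only
on $P$ and $\lambda$. Every simple $G$-module has this form for a unique
$\lambda$. We fix one standard system, and omit it from the notation,
writing simply $\rho$ and $L(\lambda)$.

Let $G_r$ be the $r$th Frobenius kernel of $G$. For every $\lambda\in X$
we have the $G_rT$-module
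$$Z_r^P(\lambda)=\Dist(G_r)\otimes_{\Dist((B_P)_r)}u(\lambda).$$
By the PBW theorem its character is
\begin{equation}\label{char}
\ch Z^P_r(\lambda)=d(\lambda)\,\ee^\lambda
\prod_{\alpha\in P\text{ even}}
\frac{1-\ee^{-p^r\alpha}}{1-\ee^{-\alpha}}
\prod_{\gamma\in P\text{ odd}}(1+\ee^{-\gamma}).
\end{equation}
It has a simple head $L^P_r(\lambda)$. For fixed $P$ these heads form a
complete set of simple $G_rT$-modules, and their characters are linearly
independent. So the composition factors of a $G_rT$-module are
determined by its character.

If $\beta\in P$ lies on a wall then $H$ and the roots on the line through
$\beta$ define a Levi subgroup $G^\beta$ of rank one. We denote the
corresponding modules for $(G^\beta)_rT$ by $Z_r^\beta(\lambda)$ and
$L_r^\beta(\lambda)$.

\section{Orbits of weights for the affine Weyl group}\label{orbits}

We will work with shifted weights $x=\lambda+\rho\in\XX$, so that the
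dot action becomes the ordinary one. Call $x$ \emph{atypical} if
$x(h_\gamma)=0$ for some isotropic root $\gamma$, and \emph{typical}
otherwise. Let $\val$ be the $p$-adic valuation on $\ZZ[\frac12]$. For
an irreducible component $\Psi$ of $\Phi$ put
$$\val_\Psi(x)=\min_{\alpha\in\Psi}\val\pair{x}{\alpha}.$$
The \emph{depth} $\ell_\Psi(x)$ is defined to be $0$ if $x$ is atypical
or $\Psi$ contains a root of type (b), and to be $\val_\Psi(x)$
otherwise. Set
$$W(x)=W\ltimes\bigoplus_\Psi p^{\ell_\Psi(x)+1}\ZZ\Psi,$$
where $p^\infty$ is read as $0$. When all depths are zero this is the
usual affine Weyl group $W_p=W\ltimes p\ZZ\Phi$.

\begin{defn}\label{orbitdef}
Let $\approx$ be the equivalence relation on $\XX$ generated by
\begin{enumerate}
\item[(i)] $x\approx wx$ for all $w\in W(x)$;
\item[(ii)] $x\approx x+\gamma$ whenever $\gamma$ is isotropic and
$x(h_\gamma)=0$.
\end{enumerate}
We refer to its classes as \emph{orbits}.
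\end{defn}

Both operations preserve typicality and all the depths. In particular
the orbit of a typical element $x$ is just $W(x)x$.

We would like to move around an orbit by steps of bounded length. For
$\beta\in\Phi$, let $\ell_\beta(x)$ be $0$ if $\beta$ has type (b), and
$\val\pair{x}{\beta}$ otherwise. If $\ell=\ell_\beta(x)$ is finite then
there is a unique number $t=t_\beta(x)$ such that
$$0<t<p^{\ell+1}\quad\text{and}\quad
t-\pair{x}{\beta}\in p^{\ell+1}\ZZ.$$
By (\ref{rhowall}), $t$ is an integer in types (a) and (d), and half an
odd integer in type (b). The element $x-t\beta$ is the image of $x$
under an affine reflection; it lies in $s_\beta x+p^{\ell+1}\ZZ\beta$.

Fix an integer $K\geq2$. We define two kinds of \emph{step}.
\begin{enumerate}
\item[(E)] If $\beta$ is a simple root of $\Phi^+$ and $\ell_\beta(x)<K$,
we join $x$ to $x-t_\beta(x)\beta$. This step has \emph{level}
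$\ell_\beta(x)$.
\item[(O)] If $\gamma$ is an isotropic root lying on a wall of a
standard system and $x(h_\gamma)=0$, we join $x$ to $x\pm\gamma$. These
steps have level $0$.
\end{enumerate}
Write $x\sim y$ if $x$ and $y$ are joined by a chain of steps, taken in
either direction. Two observations will be used repeatedly. First, the
translate of a step of level $\ell$ by an element of $p^{\ell+1}X$ is
again a step. Second, two successive steps of level $\ell$ along $\beta$
in (E) take $x$ to $x-p^{\ell+1}\beta$.

\begin{prop}\label{steps}
Suppose that $x\approx y$, and that all depths of $x$ are less than $K$.
Then $x\sim y$.
\end{prop}

\begin{proof}
We deal first with a single component $\Psi$, with Weyl group $W_\Psi$,
and then combine the components.

\noindent{\bf Stage 1:} Suppose that $\ell=\val_\Psi(x)<K$, and that
$\ell=0$ if $\Psi$ contains a root of type (b). We claim that all
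elements of
$$O=W_\Psi x+p^{\ell+1}\ZZ\Psi$$
are joined by chains of steps.

Let $y\in O$, and let $\beta\in\Psi$ be simple. If $\ell_\beta(y)=\ell$
then a step of level $\ell$ takes $y$ into
$s_\beta y+p^{\ell+1}\ZZ\beta$. Otherwise $\ell_\beta(y)>\ell$, and $y$
already lies in this set. Hence for each $w\in W_\Psi$ there is a chain
of steps of level $\ell$ from $x$ to an element of
$wx+p^{\ell+1}\ZZ\Psi$.

The coroots of $\Psi$ of any one length span a subgroup of the coroot
lattice of index prime to $p$. (The index is a power of $2$, except in
type $G_2$, where it may be $3$.) So the minimum defining $\val_\Psi(x)$
is attained on roots of each length. Given a simple root $\beta\in\Psi$,
we can therefore find a chain of level $\ell$ from $x$ to some $y$ with
$\ell_\beta(y)=\ell$. Then $y\sim y+p^{\ell+1}\beta$, and translating the
chain gives $y+p^{\ell+1}\beta\sim x+p^{\ell+1}\beta$. Thus
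$x\sim x+p^{\ell+1}\beta$. The same holds for every element of $O$, and
the claim follows.

\noindent{\bf Stage 2:} Suppose that $\Psi$ contains a root of type (b),
and that $\val_\Psi(x)>0$. Then $\Psi$ has type $C_n$ for some $n\geq1$,
with simple roots $\eta_i-\eta_{i+1}$ and $2\eta_n$, and the
$\eta_i$-coordinates of $x$ all lie in $\frac p2+p\ZZ$. The set
$S=x+\bigoplus_ip\ZZ\eta_i$ contains $W_\Psi x+p\ZZ\Psi$. We show by
descending induction on $i$ that $y\sim y-p\eta_i$ for all $y\in S$.

For $i=n$ this is the step along $2\eta_n$, which has $t=p/2$. For $i<n$
we may add any multiple of $p\eta_{i+1}$ to $y$, and so arrange that its
pairing with $(\eta_i-\eta_{i+1})^\vee$ is congruent to $p$ modulo
$p^2$. A step of level $1$ then subtracts $p(\eta_i-\eta_{i+1})$, as
required. Thus all elements of $S$ are joined.

Steps along one component do not alter the pairings with the others.
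Stages 1 and 2 therefore prove the proposition for typical $x$.

\noindent{\bf Stage 3:} Now let $x(h_\gamma)=0$ for some isotropic
$\gamma$. Choose $w\in W$ such that $w\gamma$ lies on a wall of a
standard system. As in Stage 1, a chain of level $0$ joins $x$ to some
$y\in wx+p\ZZ\Phi$. Then $y(h_{w\gamma})=0$, and a further step of level
$0$ joins $y$ to $y+w\gamma$.

Let $\Psi$ be any component. By (\ref{meets}), one of these two elements,
say $z$, has $\val_\Psi(z)=0$. Stage 1 gives $z\sim z+\nu$ for all
$\nu\in p\ZZ\Psi$, and translating the chain from $x$ to $z$ shows that
$x\sim x+\nu$. So every atypical element is joined to all of its
translates by $p\ZZ\Phi$, and hence to all of its $W_p$-orbit. Finally
$$x\sim wx\sim wx+w\gamma\sim x+\gamma,$$
which deals with Definition \ref{orbitdef}(ii).
\end{proof}

\section{Modules in rank one}\label{rankone}

The relation $\approx$ was chosen to match the behaviour of the four
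kinds of Levi subgroup. In the next lemma $\beta$ denotes the even root
if the line has type (b).

\begin{lem}\label{one}
Let $\beta\in P$ lie on a wall, let $r\geq1$ and $\lambda\in X$, and put
$x=\lambda+\rho_P$.
\begin{enumerate}
\item[(i)] If $L^\beta_r(\mu)$ is a composition factor of
$Z^\beta_r(\lambda)$ then $\mu+\rho_P\approx x$.
\item[(ii)] If $\beta$ is isotropic and $x(h_\beta)=0$ then
$L^\beta_r(\lambda-\beta)$ is a composition factor of
$Z^\beta_r(\lambda)$.
\item[(iii)] If $\beta$ is even, $\ell_\beta(x)<r$, and we are not in the
situation of (ii), then $L^\beta_r(\lambda-t_\beta(x)\beta)$ is a
composition factor of $Z^\beta_r(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $e,f$ for even and $E,F$ for odd root vectors on the line, with
$e$ and $E$ positive. When $\beta$ is even we put $c=\pair{x}{\beta}$,
$t=t_\beta(x)$ and $z=\ee^{-\beta}$. Note that a weight vector lies in
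the radical of $Z_r^\beta(\lambda)$ if and only if it is killed by all
raising operators which take it to weight $\lambda$.

\noindent{\bf Case (a):} The module has basis $f^{(s)}v$ for
$0\leq s<p^r$, and $e^{(s)}f^{(s)}v=\binom{c-1}{s}v$. Hence
$\ch L_r^\beta(\lambda)=\ee^\lambda\chi_r(c)$, where $\chi_r(c)$ is the
sum of those $z^s$ with $s<p^r$ and $p\nmid\binom{c-1}{s}$. The
composition multiplicities $m_s=m_s(c,r)$ are determined by
\begin{equation}\label{sltwo}
1+z+\cdots+z^{p^r-1}=\sum_{s\geq0}m_s\,z^s\chi_r(c-2s).
\end{equation}

Suppose that $p\nmid c$. The Casimir element shows that $m_s\neq0$ only
if $(c-2s)^2\equiv c^2$, that is $s\equiv0$ or $c$ modulo $p$. Also
$z^t$ is the first power missing from $\chi_r(c)$, so $m_t\neq0$. If
instead $p\mid c$ then, by Lucas' theorem, $\chi_r(c)$ is obtained from
$\chi_{r-1}(c/p)$ by replacing $z$ with $z^p$ and multiplying by
$1+z+\cdots+z^{p-1}$. So $m_{ps}(c,r)=m_s(c/p,r-1)$, and all other
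multiplicities vanish.

Put $\ell=\val(c)$. By induction, the module is simple if $\ell\geq r$.
If $\ell<r$ then $m_t\neq0$, and $m_s\neq0$ only for $s\equiv0$ or $c$
modulo $p^{\ell+1}$. As $\ell$ is at least the depth of $x$ for the
component containing $\beta$, this gives (i) and (iii).

\noindent{\bf Case (b):} We may normalise so that $[E,F]$ is the coroot
of $\beta$, and then
$$EF^{2i}v=-i\,F^{2i-1}v,\qquad
EF^{2i+1}v=(c-\tfrac12-i)\,F^{2i}v.$$
For $0<j<2p$ the vector $F^jv$ is non-zero, and is killed by $E$ exactly
when $j=2t$. It is killed by $e^{(s)}$ for $s\geq p$ by weight
considerations. This gives (iii), and shows that $Z_1^\beta(\lambda)$
has just two composition factors, of highest weights $\lambda$ and
$\lambda-t\beta$.

If $L_r^\beta(\mu)$ occurs in $Z_r^\beta(\lambda)$ then $L_1^\beta(\mu)$
occurs in its restriction to $(G^\beta)_1T$. This restriction has the
same character as a sum of modules $Z_1^\beta(\lambda-pj\beta)$. Hence
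$\mu+\rho_P\in W_px$, which gives (i).

\noindent{\bf Case (c):} The module has basis $v,Fv$, and
$EFv=\lambda(h_\beta)v=x(h_\beta)v$ by (\ref{rhowall}). Both (i) and
(ii) follow.

\noindent{\bf Case (d):} Here $x=\lambda$. There is an odd element
$D\in\operatorname{Lie}(H)$ such that
$$[e,F]=[E,f]=D,\quad [D,f]=-2F,\quad [D,F]=0,\quad
D^2=[E,F]=h_\beta.$$
For $v\in u(\lambda)$ these relations give
\begin{align*}
Ef^{(s)}v&=f^{(s-1)}Dv-f^{(s-2)}Fv,&
e^{(s)}f^{(s)}v&=\tbinom{c}{s}v,\\
Ef^{(s-1)}Fv&=f^{(s-1)}D^2v-f^{(s-2)}FDv,&
e^{(s)}f^{(s-1)}Fv&=\tbinom{c-1}{s-1}Dv.
\end{align*}
A vector of weight $\lambda-s\beta$, with $0<s<p^r$, can be written
uniquely as $w=f^{(s)}v_1+f^{(s-1)}Fv_2$ with $v_1,v_2\in u(\lambda)$.
We obtain
\begin{equation}\label{qform}
\begin{aligned}
e^{(s)}w&=\tbinom{c-1}{s}v_1+\tbinom{c-1}{s-1}(v_1+Dv_2),\\
e^{(s-1)}Ew&=\tbinom{c-1}{s-1}D(v_1+Dv_2).
\end{aligned}
\end{equation}
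For $s=p^r$ only $v_2$ and the second equation are present.

Suppose that $\lambda(h_\beta)\neq0$, so that $D$ is invertible. Then
(\ref{qform}) shows that
$$\ch L_r^\beta(\lambda)=d(\lambda)\,\ee^\lambda(1+z)\chi_r(c).$$
The same formula applies to every weight in $\lambda+\ZZ\beta$, since
$\beta(h_\beta)=0$. Multiplying (\ref{sltwo}) by
$d(\lambda)\ee^\lambda(1+z)$, we see that $L_r^\beta(\lambda-s\beta)$
occurs in $Z_r^\beta(\lambda)$ if and only if $m_s\neq0$. So (i) and
(iii) follow from Case (a).

If $\lambda(h_\beta)=0$ then all of $x+\ZZ\beta$ lies in one orbit, and
(i) is clear. For $s=1$ the two expressions in (\ref{qform}) are
$cv_1+Dv_2$ and $Dv_1$, as $D^2=0$. They both vanish for some non-zero
$w$: take $v_1=-c^{-1}Dv_2$ if $p\nmid c$, and take $v_1=0$ and
$v_2\in\ker D$ otherwise. This proves (ii).
\end{proof}

\section{A linkage principle}\label{linkage}

We next pass from rank one to the whole group, following the method of
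\cite{doty,mzosp}. Let $\approx_r$ be the equivalence relation on $\XX$
generated by $\approx$ and the translations by $p^r\ZZ\Phi$.

\begin{prop}\label{baby}
If $L_r(\mu)$ is a composition factor of $Z_r(\lambda)$ then
$\mu+\rho\approx_r\lambda+\rho$.
\end{prop}

\begin{proof}
Let $P$ be our fixed positive system. Choose a sequence of adjacent
systems
$$P=P_0,\ P_1,\ \ldots,\ P_N=-P$$
which crosses each hyperplane once, and let $\beta_i\in P_i\cap P$ lie
on the wall between $P_i$ and $P_{i+1}$. Put $\lambda_0=\lambda$, and let
$\lambda_{i+1}$ be the lowest weight of $Z_r^{\beta_i}(\lambda_i)$. Thus
$\lambda_i-\lambda_{i+1}$ is $p^r-1$ times the even root of $P_i$ on this
line, plus the odd root. It follows that
\begin{equation}\label{shift}
\lambda_i+\rho_{P_i}\in\lambda+\rho+p^r\ZZ\Phi,
\end{equation}
and from (\ref{char}) that
\begin{equation}\label{samechar}
\ch Z_r^{P_i}(\lambda_i+\nu)=\ch Z_r(\lambda+\nu)
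\quad\text{for all }\nu\in X.
\end{equation}
(For $Q(n)$ we have $\lambda_i\in\lambda+p^rX$, so the factors $d$ on the
two sides agree.)

The $\lambda_i$-weight space of $Z_r^{-\beta_i}(\lambda_{i+1})$ is a copy
of $u(\lambda_i)$, and is highest for $P_i$. So there is a homomorphism
$Z_r^{\beta_i}(\lambda_i)\to Z_r^{-\beta_i}(\lambda_{i+1})$ which is
injective on this weight space. Induction from the parabolic subgroup
defined by $P_i\cup P_{i+1}$ is exact, and gives a map
$$\phi_i:Z_r^{P_i}(\lambda_i)\longrightarrow
Z_r^{P_{i+1}}(\lambda_{i+1}).$$
Its kernel is filtered by quotients of modules
$Z_r^{P_i}(\lambda_i-s\beta_i)$, where $s>0$ and
$L_r^{\beta_i}(\lambda_i-s\beta_i)$ occurs in $Z_r^{\beta_i}(\lambda_i)$.
Put $\lambda'=\lambda-s\beta_i$. By Lemma \ref{one}(i), (\ref{shift}) and
(\ref{samechar}), each composition factor of $\ker\phi_i$ occurs in some
$Z_r(\lambda')$ with
\begin{equation}\label{lower}
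\lambda'<\lambda\quad\text{and}\quad
\lambda'+\rho\approx_r\lambda+\rho.
\end{equation}
In particular $\lambda$ is not a weight of $\ker\phi_i$, and so the
composite $\phi$ of all the $\phi_i$ is non-zero.

Let $U$ be the unipotent radical of $B_P$. The target
$Z_r^{-P}(\lambda_N)$ of $\phi$ is free over $\Dist(U_r)$ on a basis of
$u(\lambda_N)$. The socle of $\Dist(U_r)$ is one-dimensional, so the
$U_r$-invariants of the target form its $\lambda$-weight space, which is
simple over $H$. Every non-zero submodule therefore contains this weight
space. As the image of $\phi$ is generated by it, this image is
$L_r(\lambda)$.

Hence if $\mu\neq\lambda$ then $L_r(\mu)$ occurs in some $\ker\phi_i$,
and so in some $Z_r(\lambda')$ satisfying (\ref{lower}). There are only
finitely many weights between $\mu$ and $\lambda$, and the result
follows by induction on their number.
\end{proof}

\begin{cor}\label{necessary}
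If the $G$-modules $L(\lambda)$ and $L(\mu)$ lie in the same block then
$\lambda+\rho\approx_r\mu+\rho$ for all sufficiently large $r$.
\end{cor}

\begin{proof}
We may assume that $\lambda\neq\mu$, and that there is a non-split
extension $M$ with head $L(\lambda)$ and socle $L(\mu)$. For large $r$
the $G_rT$-submodules of $M$ are the same as its $G$-submodules.

If $\mu\not>\lambda$ then $M$ is a highest weight module of weight
$\lambda$, and hence a quotient of $Z_r(\lambda)$. If $\mu>\lambda$ then
in the same way $M^*$ is a quotient of $Z_r^{-P}(-\mu)$. The dual of this
module has the same character as $Z_r(\mu)$, so $L_r(\lambda)$ occurs in
$Z_r(\mu)$. In either case Proposition \ref{baby} applies.
\end{proof}

\section{The blocks in odd characteristic}\label{blocks}

We say that $x\in\XX$ is \emph{$C$-dominant} if $\pair{x}{\beta}\geq C$
for every simple root $\beta$ of $\Phi^+$. We begin by showing that no
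block is confined to a neighbourhood of the walls.

\begin{lem}\label{far}
For every $C$, each block of $G$ contains a module $L(\lambda)$ such that
$\lambda+\rho$ is $C$-dominant.
\end{lem}

\begin{proof}
Let $L$ be a simple module in the block, and let $L_0(\mu)$ be a simple
$G_0$-submodule of $L$. Put $\sigma=(p^r-1)\rho_0$, with $r$ so large
that $\sigma+w_0\mu$ is dominant, where $w_0$ is the longest element of
$W$. Set $\nu=2\sigma+w_0\mu$. We first check that $L_0(\mu)$ is a
composition factor of $\Delta_0(\nu)$.

We use three standard facts about the flag variety $Y$ of $G_0$
\cite{jan,bku}. The Steinberg module $\nabla_0(\sigma)$ is simple. The
multiplication map
$\nabla_0(\sigma)\otimes\nabla_0(\sigma)\to\nabla_0(2\sigma)$ is
surjective. Lastly $Y$ is Frobenius split, so that evaluation at $1$ is
a non-zero invariant linear form $\tau$ on
$$\nabla_0(2\sigma)=H^0(Y,\omega_Y^{1-p^r})\cong
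\Hom(\mathrm{Fr}^r_*\mathcal O_Y,\mathcal O_Y).$$
A product of non-zero sections on $Y$ is non-zero, and so
$L_0(\sigma+w_0\mu)\cdot L_0(-w_0\mu)=\nabla_0(\sigma)$. Multiplying by
$\nabla_0(\sigma)$, we deduce that
$\nabla_0(\nu)\cdot L_0(-w_0\mu)=\nabla_0(2\sigma)$. Thus $\tau$ defines
a non-zero map
$$\nabla_0(\nu)\longrightarrow L_0(-w_0\mu)^*\cong L_0(\mu).$$
As $\nabla_0(\nu)$ and $\Delta_0(\nu)$ have the same character, this
proves our assertion.

Now $L$ is a quotient of $I(L_0(\mu))$, and so is a composition factor of
$I(\Delta_0(\nu))$. The summand of the latter module in our block is
therefore non-zero, and has a simple quotient $L(\lambda)$. By adjunction
$\nu$ is a weight of $L(\lambda)$, while $\lambda$ is a weight of
$\Lambda(\g_1)\otimes\Delta_0(\nu)$. Hence $\lambda-\nu$ lies between $0$
and the sum of the positive odd roots. This confines it to a finite set
independent of $r$, and the result follows by taking $r$ large.
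\end{proof}

Far from the walls, every step gives a link between simple $G$-modules.

\begin{lem}\label{realise}
Given $K\geq2$, there exists $C$ with the following properties.
\begin{enumerate}
\item[(i)] If $x$ is $C$-dominant and $P$ is standard then $G$ has a
simple module $L^P(x-\rho_P)$. Its block $b(x)$ is independent of $P$.
\item[(ii)] If two $C$-dominant elements $x$ and $y$ are joined by a step
then $b(x)=b(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a standard system $P$. Put $\lambda=x-\rho_P$, and let $\nu$ be
obtained from $\lambda$ by subtracting all the odd roots in $P$. For
large $C$ we have $\pair{\nu}{\alpha}\geq p^K$ for all simple
$\alpha\in\Phi^+$. Consider $N=I(\Delta_0(\nu))$. All of its weights are
at most $\lambda$. In $\operatorname{gr}N=\Lambda(\g_1)\otimes
\Delta_0(\nu)$ the $\lambda$-weight space has a basis of vectors
$\theta\wedge\omega\otimes v_\nu$. Here $v_\nu$ is a highest weight
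vector, $\omega$ is the product of the positive odd root vectors, and
$\theta$ runs over the monomials in a basis of
$\operatorname{Lie}(H)_1$. A copy of $u(\lambda)$ in $N_\lambda$
generates a highest weight module $M$, with simple head $L^P(\lambda)$.
We denote its block by $b^P(x)$.

Let $\beta\in P$ lie on a wall, with root vectors named as in Section
\ref{rankone}. Take $0\leq i<p^K$ and $j\in\{0,1\}$, where $i=0$ in type
(c) and $j=0$ in type (a). In $\operatorname{gr}N$ we have
$$f^{(i)}F^j(\theta\wedge\omega\otimes v_\nu)=
F^j\wedge\theta\wedge\omega\otimes f^{(i)}v_\nu+\cdots,$$
where the remaining terms involve $f^{(i')}v_\nu$ with $i'<i$. Since
$f^{(i)}v_\nu\neq0$, these vectors are linearly independent. Thus
$u(\lambda)$ generates a copy of $Z_K^\beta(\lambda)$ in $M$.

The root $\beta$ spans an extreme ray of the cone generated by $P$. So a
composition factor of $M$ can have a weight on the line
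$\lambda+\RR\beta$ only if its highest weight is on this line, and the
weight spaces on this line are computed using $\Dist(G^\beta)$ alone. For
the weights $\lambda-s\beta$ with $0\leq s<p^K$, only
$\Dist((G^\beta)_K)$ is needed. Comparing characters in this range gives
\begin{equation}\label{compare}
[M:L^P(\lambda-s\beta)]=[Z_K^\beta(\lambda):L_K^\beta(\lambda-s\beta)].
\end{equation}
As $M$ is indecomposable, Lemma \ref{one}(ii) and (iii) show that $b^P$
takes the same value at both ends of any step along $\beta$. (In type
(d), if $x(h_\beta)=0$, a step (E) is a succession of steps (O).)

It remains to show that $b^P$ is independent of $P$, after increasing
$C$ if necessary; for then we may choose $P$ to suit any given step. Let
$P'$ be obtained from $P$ by crossing a wall of type (c), with root
$\gamma\in P$. Then $\rho_{P'}=\rho_P+\gamma$. Let $v$ be a highest
weight vector of $L^P(\lambda)$.

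If $x(h_\gamma)\neq0$ then $Fv$ is non-zero, and is a highest weight
vector for $P'$. So $L^P(\lambda)=L^{P'}(\lambda-\gamma)$, and
$b^P(x)=b^{P'}(x)$. If $x(h_\gamma)=0$ then $Fv=0$, and
$L^P(\lambda)=L^{P'}(\lambda)$. In this case
$b^P(x)=b^{P'}(x+\gamma)=b^{P'}(x)$, using a step along $-\gamma\in P'$.
\end{proof}

We can now describe the blocks.

\begin{thm}\label{main}
Let $G$ and $p$ be as in Section \ref{groups}. Two simple $G$-modules
$L(\lambda)$ and $L(\mu)$ lie in the same block if and only if
$\lambda+\rho\approx\mu+\rho$.
\end{thm}

\begin{proof}
By Lemma \ref{far}, a given block contains some $L(\lambda_0)$ such that
$x_0=\lambda_0+\rho$ is $1$-dominant. All depths of $x_0$ are then
finite. Once $r$ exceeds them, the orbit of $x_0$ is stable under
translation by $p^r\ZZ\Phi$, and so coincides with its
$\approx_r$-class. By Corollary \ref{necessary}, all the shifted highest
weights in the block lie in this orbit.

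Conversely, suppose that two blocks correspond in this way to the same
orbit. Choose $K\geq2$ greater than all depths on the orbit, and let $C$
be as in Lemma \ref{realise}. Let $\XX_K$ be the set of elements of
$\XX$ all of whose depths are less than $K$, and put
$\kappa=2p^K\rho_0\in p^K\ZZ\Phi$.

By Proposition \ref{steps}, each $x\in\XX_K$ is joined to $x+\kappa$ by
a chain of steps. Now $\XX_K$ is a finite union of cosets of $p^KX$, and
chains can be translated by $p^KX$. So we may choose these chains to
remain within a bounded distance of $x$. Hence there exists $C'\geq C$
such that the chain is entirely $C$-dominant whenever $x$ is
$C'$-dominant. For such $x$, Lemma \ref{realise} gives
$b(x)=b(x+\kappa)$. As $x+\kappa$ is again $C'$-dominant, we have
$$b(x)=b(x+j\kappa)\quad\text{for all }j\geq0.$$

By Lemma \ref{far}, our two blocks are $b(x)$ and $b(y)$ for some
$C'$-dominant elements $x\approx y$. By Proposition \ref{steps} there is
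a chain of steps from $x$ to $y$. For large $j$ its translate by
$j\kappa$ is entirely $C$-dominant, and so
$$b(x)=b(x+j\kappa)=b(y+j\kappa)=b(y).\qedhere$$
\end{proof}

Note that an orbit with finite depths contains $C$-dominant elements for
every $C$. By Lemma \ref{realise}(i), the blocks of $G$ are therefore in
bijection with the orbits all of whose depths are finite.

\section{Abacus notation and the blocks}\label{abacus}

For a typical weight, Theorem \ref{main} describes the block as a single
orbit of the group $W(x)$. For atypical weights the orbits are most
easily recognised on an abacus, in the manner of \cite[Section 7]{cdm}.

First let $G=SOSp(m|2n)$, and put $l=\lfloor m/2\rfloor$ and
$\delta=m-2n$. The lattice $X$ has a basis
$\eta_1,\ldots,\eta_n,\epsilon_1,\ldots,\epsilon_l$, where the $\eta_i$
belong to the symplectic factor of $G_0$. For the positive system given
by this ordering we have
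$$\rho=\sum_{i=1}^n\left(-\tfrac\delta2-(i-1)\right)\eta_i+
\sum_{j=1}^l\left(\tfrac m2-j\right)\epsilon_j.$$
The first sum is the vector $\rho(\delta)$ of the introduction.

Write $x=\sum a_i\eta_i+\sum b_j\epsilon_j$. Take an abacus whose runners
are labelled by the residues modulo $p$. Place a black bead on the runner
of each $a_i$, and a white bead on the runner of each $b_j$. (For odd $m$
the coordinates are halves of odd integers, and we reduce them using
$\frac12\in\ZZ/p\ZZ$.) Now fold the abacus, by identifying runners $q$
and $-q$. The \emph{charge} of $x$ is the function recording, for each
folded runner, the number of black beads minus the number of white
beads.

The isotropic roots are $\pm\eta_i\pm\epsilon_j$. Thus $x$ is atypical
if and only if some folded runner carries beads of both colours. This
happens exactly when the positive values of the charge sum to less than
$n$. The operation in Definition \ref{orbitdef}(ii) slides such a pair of
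beads together to a neighbouring runner.

\begin{thm}\label{osp}
Let $L(\lambda)$ and $L(\mu)$ be simple modules for $SOSp(m|2n)$, and
suppose that $\lambda+\rho$ is atypical. They lie in the same block if
and only if
\begin{enumerate}
\item[(i)] $\lambda+\rho$ and $\mu+\rho$ have the same charge, and
\item[(ii)] when $m$ is even, the sum of the coordinates of
$\lambda-\mu$ is even.
\end{enumerate}
\end{thm}

\begin{proof}
Both operations in Definition \ref{orbitdef} preserve the charge. When
$m$ is even they also preserve the parity of the coordinate sum. So the
conditions are necessary.

Conversely, put $x=\lambda+\rho$ and $y=\mu+\rho$. By (i) both are
atypical. Let $\Lambda$ be $X$ if $m$ is odd, and the sublattice of
elements with even coordinate sum if $m$ is even. For any isotropic root
$\gamma$ we have $\Lambda=\ZZ\Phi+\ZZ\gamma$. Hence an atypical orbit is
stable under translation by $p\Lambda$.

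In each of $x$ and $y$, form as many disjoint pairs as possible of a
black and a white bead on a common folded runner, and slide every pair to
runner $0$. The resulting folded abacuses are determined by the charge,
so they agree, and each has a white bead on runner $0$. After applying an
element of $W$ we may therefore assume that $x-y\in pX$. (For even $m$,
the group $W$ can change only an even number of signs among the $b_j$.
If necessary we also change the sign of the white bead on runner $0$.)
By (ii) we have $x-y\in pX\cap\Lambda=p\Lambda$, and so $x\approx y$.
\end{proof}

\begin{example}
For $SOSp(3|2)$ there is one bead of each colour, and all the atypical
simple modules form a single block. For $SOSp(5|2)$ one white bead
remains unpaired, and it may lie on any folded runner. Thus there are
exactly $(p+1)/2$ atypical blocks. For $SOSp(1|2)$ every weight is
typical, of depth $0$. The orbits are the sets $\pm x+2p\ZZ$ in
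$\frac12+\ZZ$, and so there are $p$ blocks.
\end{example}

Now let $G=Q(n)$, so that $\rho=0$ and $X=\ZZ^n$. We place one bead on
the runner of each $\lambda_i$. Here the \emph{charge} of $\lambda$
records, for $1\leq q\leq(p-1)/2$, the number of beads on runner $q$
minus the number on runner $-q$.

\begin{thm}\label{queer}
Let $L(\lambda)$ and $L(\mu)$ be simple modules for $Q(n)$, with
$n\geq2$.
\begin{enumerate}
\item[(i)] Suppose that the beads of $\lambda$ all lie on one non-zero
runner, and let $p^\ell$ be the largest power of $p$ dividing every
$\lambda_i-\lambda_j$. Then the two modules lie in the same block if and
only if $\mu\in W\lambda+p^{\ell+1}\ZZ\Phi$.
\item[(ii)] In all other cases, they lie in the same block if and only
if $\lambda$ and $\mu$ have the same charge and the same coordinate sum.
\end{enumerate}
\end{thm}

\begin{proof}
The weights in (i) are precisely the typical weights of positive depth,
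so this part is a restatement of Theorem \ref{main}. They are also
precisely the weights whose charge takes one of the values $\pm n$.

The conditions in (ii) are preserved by both operations in Definition
\ref{orbitdef}. If they hold then $\lambda$ and $\mu$ both have depth
$0$. In each weight, slide pairs of beads from opposite non-zero runners
to runner $0$ until no such pair remains. The resulting abacuses are
determined by the charge. So after a permutation the two weights differ
by an element of $pX$ with coordinate sum zero, that is, by an element of
$p\ZZ\Phi$.
\end{proof}

To end, we note that the exception in Theorem \ref{queer} is needed. Let
$p=3$, and consider the weights $(4,1)$ and $(7,-2)$ for $Q(2)$. They are
congruent modulo $3$ and have the same coordinate sum, so they lie in
one orbit of $W_p$. However, their depths are $1$ and $2$ respectively,
and the corresponding simple modules lie in different blocks.

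\end{document}
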